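\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\subs}[1]{\medskip\refstepcounter{equation}\noindent{\bf(\theequation)\ #1.}\ }
\newcommand{\g}{\mathfrak g}
\newcommand{\be}{\mathfrak b}
\newcommand{\te}{\mathfrak t}
\newcommand{\AD}{\mathfrak{Ad}(\sigma)}
\newcommand{\Cat}{\mathrm{Cat}(\sigma)}
\newcommand{\HW}{\widehat W}
\newcommand{\ca}{\mathcal A}
\newcommand{\ap}{\alpha}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title{Catalan arrangements of periodic gradings and $B$-stable subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

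\noindent
Let $\g$ be a complex simple Lie algebra, $\sigma$ an automorphism of finite order $m$, and $\g=\bigoplus_{i\in\Z/m}\g_i$ the corresponding grading. Fix a Borel subalgebra $\be$ of $\g_0$. We call a $\be$-stable subspace of $\g_1$ {\it ad-nilpotent\/} if its weights lie in an open half-space. This paper is about counting the set $\AD$ of such subspaces.

For $m=1$ these are the ad-nilpotent ideals of $\be$, counted by Cellini and Papi \cite{CP}. If $\sigma$ is a non-trivial diagram automorphism, then $\g_1$ is the little adjoint $\g_0$-module, and $\AD$ is in bijection with the short antichains of Panyushev \cite{P1}. Let $e_1,\dots,e_p$ be the exponents of $\g_0$, and let $g$ be the number of its short roots divided by $p$. For $\g_0\ne G_2$, Panyushev proved that the number of short antichains and the characteristic polynomial of his semi-Catalan arrangement are
\[
\prod_{i=1}^p\frac{g+e_i+1}{e_i+1}\qquad\text{and}\qquad\prod_{i=1}^p(t-g-e_i).
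\]
Abe and Terao \cite{AT1} later showed that the semi-Catalan arrangement, its extensions and its Shi analogues are free. Other free arrangements close to the Shi arrangement are found in \cite{AT2,ATr}. For $\Z$-gradings, Panyushev \cite{P2} developed a parallel theory and conjectured a product formula, which follows from \cite{ABCHT}. For involutions, the abelian $\be$-stable subspaces were counted in \cite{CMP}.

We attach to every $\sigma$ an arrangement $\Cat$. It consists of the hyperplanes $\ap=0$, where $\ap$ is a root of $\g_0$, and $\mu=1$, where $\mu$ is a nonzero weight of $\g_1$. For diagram automorphisms this is the semi-Catalan arrangement. Let $r$ be the order of $\sigma$ modulo inner automorphisms. Our results are as follows.

\smallskip
1) For every $\sigma$, the set $\AD$ is in bijection with the dominant regions of $\Cat$, and with the points of an affine Weyl group orbit that lie in a simplex.

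2) We give a closed formula for the characteristic polynomial of $\Cat$, and hence for $\#\AD$, for {\sl every\/} periodic grading of a classical Lie algebra with $r\le2$. In general it is not a product. If $\sigma$ is an inner automorphism of $\mathfrak{sl}_n$, given by a matrix with eigenspaces of dimensions $d_i>0$ ($i\in\Z/m$), then
\[
\#\AD=\prod_{i}\binom{d_{i-1}+d_i}{d_i}-\prod_{i}\binom{d_{i-1}+d_i}{d_i+1}.
\]
In the other cases it is a single terminating sum of explicit terms (Theorem~\ref{string}).

3) We determine {\sl all\/} periodic gradings of all simple Lie algebras for which $\Cat$ is free, and find the exponents (Theorem~\ref{free}). Leaving aside the cases that reduce to $\Z$-gradings, the condition is $m\le 2r$, with one family of order $4$ removed and two families of order $6$ added. If $\g_1$ is self-dual and $r\ne3$, both formulae of Panyushev remain true, once $g$ is replaced with the eigenvalues of an explicit operator.

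\smallskip
This leaves finitely many gradings without a closed formula; for them $\g$ is exceptional or $r=3$. There we only obtain the lattice point formulae of Theorem~\ref{bij} and Proposition~\ref{count}.

Section~1 fixes notation, and Section~2 contains the bijections. In Section~3 we study a class of arrangements that includes all $\Cat$, and settle the self-dual case. Section~4 deals with the classical Lie algebras and Section~5 with freeness. Section~6 contains examples.

\section{Notation and preliminaries}

\subs{The affine roots of a grading}\label{roots}
Let $\te\subset\be$ be a Cartan subalgebra of $\g_0$, $p=\dim\te$, and $V=\te_{\mathbb R}$. We identify $V$ with $V^*$ by the Killing form. Write $\Delta_i$ for the set of nonzero weights of $\g_i$, and $\Delta_0^+$, $W_0$ for the positive roots and the Weyl group of $\g_0$. A subset of $V$ is {\it dominant\/} if all $\ap\in\Delta_0^+$ are positive on it.

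An {\it affine root\/} of {\it degree\/} $i\in\Z$ is a function $i-\mu$ on $V$ with $\mu\in\Delta_i$. Thus $\Cat$ consists of the zero sets of the affine roots of degree $0,\pm1$. The inner product of two affine functions is that of their gradients. We use the following facts \cite[\S6.3 and Ch.~8]{Kac}.

(a) The nonzero weights of $\g_i$ have multiplicity one, and the centraliser of $\te$ is a Cartan subalgebra of $\g$. Let $\ap\in\Delta_0$ and $\mu\in\Delta_1$. If $\mu+\ap$ is a weight of $\g_1$, for instance if $(\mu,\ap)<0$, then $[\g_{0,\ap},\g_{1,\mu}]\ne0$.

(b) The affine roots are the real roots of the affine algebra $X^{(r)}$, where $X$ is the type of $\g$. If $(\beta,\gamma)>0$, then $\beta-\gamma$ is an affine root or a constant. The positive affine roots are the elements of $\Delta_0^+$ and those of positive degree. The simple ones, $\beta_0,\dots,\beta_p$, bound an alcove $A$ of the affine Weyl group $\HW$. They satisfy $\sum a_i\beta_i=m/r$, where the $a_i$ are the marks of the diagram. Their degrees are the {\it Kac labels\/} of $\sigma$. The nodes with label $0$ form the Dynkin diagram of $\g_0$, and those with label $1$ give the highest weights of $\g_1$.

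(c) For a suitable new origin, there is a reduced irreducible root system $\Phi$ such that the affine roots are the functions $n_\phi\phi$, where $\phi=\ap+j$, $\ap\in\Phi$, $j\in\Z$. Outside type $A_{2p}^{(2)}$, the factor $n_\phi\in\{m/r,m\}$ depends only on the length of $\ap$. In type $A_{2p}^{(2)}$ we have $\Phi=C_p$; here $n_\phi=m/4$ if $\ap$ is long and $j$ is odd, and $n_\phi=m/2$ otherwise. Finally, $\Phi=G_2$ only if $\g=G_2$ or $r=3$.

\subs{Ad-nilpotent subspaces}
By (a), a subspace $U\in\AD$ is determined by its set of weights $I\subset\Delta_1$, and it consists of nilpotent elements.

For $m\le2$, conversely, every $\be$-stable subspace $U\subset\g_1$ consisting of nilpotent elements is ad-nilpotent. Indeed, $0$ is not a weight of $U$ by (a), and $I\cap-I=\varnothing$ because the Killing form vanishes on $U$. Suppose $I$ lies in no open half-space, and take a shortest non-empty vanishing sum of elements of $I\cup\Delta_0^+$. It has a term $\mu\in I$ and a term $\nu$ with $(\mu,\nu)<0$. If $\nu\in\Delta_0^+$, then $\mu+\nu\in I$. If $\nu\in I$, then $-\nu\in\Delta_1\setminus I$, so $\mu+\nu\in\Delta_0^+$ by (b) and (a). In both cases the sum can be shortened.

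For $m\ge3$ the converse may fail, as the $\mathfrak{sl}_3$-module $\mathbb C^3\subset G_2$ shows.

\subs{Arrangements}
We call an affine arrangement $\ca$ in $V$ {\it free with exponents\/} $d_1,\dots,d_p$ if its cone is free with exponents $1,d_1,\dots,d_p$. Then its characteristic polynomial is $\chi(\ca,t)=\prod(t-d_i)$. For this fact and for the addition--deletion theorem, see \cite{OT}.

Let $\ca^\infty$ be the multiset of linear hyperplanes parallel to those of $\ca$. Let $D(\ca^\infty)$ be the module of polynomial vector fields $\vartheta$ such that $\ap^n$ divides $\vartheta(\ap)$ whenever $\ap^\perp$ occurs $n$ times. We need five known results.

(A1) The number of regions of $\ca$ is $|\chi(\ca,-1)|$ (Zaslavsky). If $\ca$ has integral equations and $q$ is a large prime, then $\chi(\ca,q)$ is the number of points of $\F_q^p$ on none of the hyperplanes \cite{Ath1}.

(A2) Suppose $p$ polynomial vector fields are tangent to all hyperplanes of $\ca$, are generically independent, and have degrees adding up to $\#\ca$. Then $\ca$ is free with these degrees as exponents (Saito). Homogeneous elements of $D(\ca^\infty)$ with the last two properties form a basis of it \cite{Z}.

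(A3) If $\ca$ is free, every homogeneous element of $D(\ca^\infty)$ is the leading part of a vector field tangent to all hyperplanes of $\ca$ \cite[Theorem 11]{Z}.

(A4) If $D(\ca^\infty)$ has a basis of degrees $d_i$ and $\chi(\ca,t)=\prod(t-d_i)$, then $\ca$ is free \cite[Theorem 5.1]{AY}.

(A5) For the Coxeter arrangement of an irreducible root system $\Phi$ of rank $p$, modules $D(\Phi,\mathbf n)$ are defined for all integral multiplicities $\mathbf n$, negative values allowing poles in the normal direction. Let $k\ge0$ be a multiplicity depending only on the root length, and constant if $\Phi=G_2$. If $\mathbf n$ has values in $\{0,\pm1\}$, there is an isomorphism $D(\Phi,\mathbf n)\to D(\Phi,\mathbf n+2k)$ that raises degrees by $\frac1p\sum_{\ap\in\Phi}k_\ap$ \cite[Sections 1, 2 and 4]{ATW}.

\section{Ad-nilpotent subspaces, dominant regions, and minimal alcoves}

For an alcove $B$, let $L(B)$ be the set of positive affine roots that are negative on $B$. Given $U\in\AD$ with weight set $I$, put $L_1=\{1-\mu\mid\mu\in I\}$. Let $L_k$ be the set of affine roots in $L_{k-1}+L_1$, and let $L=\bigcup_k L_k$. This construction is taken from \cite{CP}; see also \cite{P2}.

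\begin{prop}\label{alcove}
There is an alcove $A_U$ with $L(A_U)=L$.
\end{prop}

\begin{proof}
Let $M$ be the set of positive affine roots not in $L$. It suffices to find a point at which all $\gamma\in L_1$ are negative and all $\beta\in M$ are positive. This is a finite system, since only the smallest $\beta$ with a given gradient matters. If it has no solution, then Motzkin's transposition theorem gives a relation
\[
\gamma_1+\dots+\gamma_a=\beta'_1+\dots+\beta'_b+c,\qquad\gamma_i\in L_1,\quad\beta'_j\in M,
\]
with a constant $c\ge0$ and $a+b+c>0$. Take one with $a+b$ minimal. Evaluating it on $A$ shows that $a>0$. Since $I$ lies in an open half-space, the left side has nonzero gradient. Hence $(\gamma,\beta)>0$ for some terms $\gamma=1-\mu$ and $\beta$ of the two sides.

If $\beta\in\Delta_0^+$, then $(\mu,\beta)<0$, so $\mu+\beta\in I$ and $\gamma-\beta\in L_1$. This shortens the relation.

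Otherwise $\xi=\beta-\gamma$ is nonzero and $\xi(0)\ge0$. If $\xi$ is a constant, we absorb it into $c$. If not, it is an affine root. Were it negative, we would have $\beta=1-(\mu+\ap)$ with $\ap\in\Delta_0^+$, and so $\beta\in L_1$. Thus $\xi$ is positive, and $\xi\notin L$ because $\beta\notin L$. So $\xi\in M$. In both cases the relation is shortened again, a contradiction.
\end{proof}

The next theorem extends the bijections of \cite{Shi,CP,P1}.

\begin{thm}\label{bij}
{\rm(i)} The map $U\mapsto$ {\rm(}the region containing $A_U${\rm)} is a bijection from $\AD$ onto the set of dominant regions of $\Cat$. Hence
\[
\#\AD=|\chi(\Cat,-1)|/\#W_0 .
\]
{\rm(ii)} Write $A_U=wA$ with $w\in\HW$. Then $U\mapsto w^{-1}(0)$ is a bijection from $\AD$ onto the set of points of the orbit $\HW\cdot0$ in the simplex $\{\beta_0\ge-1,\dots,\beta_p\ge-1\}$.
\end{thm}

\begin{proof}
(i) The alcove $A_U$ is dominant, and $I$ consists of the weights exceeding $1$ on it. Conversely, the weights exceeding $1$ on a dominant region are the weights of an ad-nilpotent subspace, and they determine the region. The formula follows from (A1) and $W_0$-invariance.

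(ii) Call a dominant alcove $B$ {\it minimal\/} if every root of $L(B)$ that defines a wall of $B$ has degree $1$. An element of $L_k$ with $k\ge2$ is a sum of two roots that are negative on $A_U$, so it does not define a wall. Hence $A_U$ is minimal.

Let $B$ be another alcove in the same region. Then $L(B)\supset L_1$, and so $L(B)\supset L$. Some wall of $B$ separates $B$ from $A_U$. It is defined by an element of $L(B)\setminus L$, whose degree is at least $2$. Thus the $A_U$ are the only minimal alcoves.

The stabiliser of $0$ in $\HW$ is $W_0$, so $wA\mapsto w^{-1}(0)$ is a bijection from the dominant alcoves onto $\HW\cdot0$. The walls of $wA$ are given by the roots $\beta_i\circ w^{-1}$, which are positive on $wA$ and have degrees $\beta_i(w^{-1}(0))$. Minimality means that these degrees are at least $-1$.
\end{proof}

\begin{rem}\label{finite}
Suppose some Kac label is at least $2$. The nodes with labels $0,1$ then form a diagram of finite type, and the positive affine roots of degree at most $1$ form a lower ideal in its root poset. By \cite{ABCHT}, the arrangement of such an ideal is free, and its exponents form the partition dual to the height distribution. So $\Cat$ is free, and $\#\AD=\prod_{\deg\beta=1}(\mathrm{ht}\,\beta+1)/\mathrm{ht}\,\beta$. This is the known $\Z$-graded case \cite{P2}.
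\end{rem}

\section{Characteristic polynomials and the self-dual case}

Let $\Phi$ be a reduced irreducible root system spanning $V$, with Weyl group $W$, coroot lattice $Q^\vee$, simple roots $\ap_i$ and highest root $\theta=\sum c_i\ap_i$. The group $\HW=W\ltimes Q^\vee$ permutes the functions $\phi=\ap+j$ ($\ap\in\Phi$, $j\in\Z$). The simple ones are $\phi_0=1-\theta$ and $\phi_i=\ap_i$.

Choose a point $y\in V$ and bounded intervals $J_\phi=-J_\phi\ni0$ that depend only on the $\HW$-orbit of $\phi$. Let $\ca=\ca(y,J)$ consist of the zero sets of all $\phi$ with $\phi(y)\in J_\phi$. Put $W_0=\{w\in W\mid y-wy\in Q^\vee\}$. This is the Weyl group of $\Phi_0=\{\ap\in\Phi\mid(\ap,y)\in\Z\}$.

By \ref{roots}(c), every $\Cat$ has this form. Here $y$ is the old origin, $J_\phi=[-1/n_\phi,1/n_\phi]$, and $W_0$ keeps its meaning.

For an integer $q>0$ put $\phi^q=\ap+qj$, $\HW_q=W\ltimes qQ^\vee$, and
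\[
S_q=\{z\in V\mid\phi_i^q(z)>0\text{ and }\phi_i^q(z)\notin J_{\phi_i}\text{ for }0\le i\le p\}.
\]
We begin by adapting the alcove method of Athanasiadis \cite{Ath2}, which was also used in \cite{P1}.

\begin{prop}\label{count}
For all large primes $q$ we have $\chi(\ca,q)=\#W_0\cdot\#(\HW y\cap S_q)$.
\end{prop}

\begin{proof}
By (A1), $\chi(\ca,q)$ counts the $x\in Q^\vee/qQ^\vee$ such that no $\phi$ satisfies both $\phi(x)\in q\Z$ and $\phi(y)\in J_\phi$. The $\phi$ with $\phi(x)\in q\Z$ are the functions $\ap+ql-(\ap,x)$. Such a $\phi$ is conjugate to $\psi=\ap+l$, because $\phi-\psi=(\ap,\frac{q-1}2l\ap^\vee-x)$. Moreover $\phi(y)=\psi^q(y-x)$. So we are counting, modulo $qQ^\vee$, the points of $y+Q^\vee$ in
\[
Z=\{z\in V\mid\psi^q(z)\notin J_\psi\text{ for all }\psi\}.
\]
This set is $\HW_q$-stable and avoids the mirrors of $\HW_q$. A positive $\psi$ is a non-negative integral combination of the $\phi_i$ that involves some $\phi_i$ conjugate to $\psi$. Hence $Z$ meets the fundamental alcove of $\HW_q$ exactly in $S_q$. Therefore $Z\cap\HW y$ has $\#W\cdot\#(\HW y\cap S_q)$ points modulo $qQ^\vee$. Finally, $\HW y$ consists of $\#W/\#W_0$ cosets of $Q^\vee$, which $W$ permutes transitively.
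\end{proof}

Let $\pr_\ap$ be the orthogonal projection onto $\mathbb R\ap$. Let $\mathsf G$ be the sum of the projections onto the normals of those hyperplanes of $\ca$ that do not contain $y$. For $\Cat$, this is $\sum_{\mu\in\Delta_1}\pr_\mu$. Decompose $V$ into $V^{W_0}$ and the spans of the irreducible components of $\Phi_0$. Each exponent $e_i$ of $W_0$ belongs to one summand, the zero exponents belonging to $V^{W_0}$.

\begin{thm}\label{shift}
Suppose the endpoints of $J_{\ap+j}$ are integers $\pm k_\ap$ that depend only on $\ap$. If $\Phi=G_2$, suppose also that all $J_\phi$ coincide. Then $\mathsf G$ is scalar on each summand of $V$. If $g_i$ is its value on the summand to which $e_i$ belongs, then $\ca$ is free with exponents $g_i+e_i$.
\end{thm}

For $y=0$ this includes the extended semi-Catalan arrangements of types $B$, $C$, $F$, and is known from \cite{P1,AT1}. For constant $J$ and $y$ close to $0$ it follows from \cite{AT2}. The count of fixed points below follows Haiman \cite{H} and Sommers \cite{So}.

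\begin{proof}
1. {\it A character sum.} Put $\kappa=k_\theta+\sum c_ik_{\ap_i}$. Then $\kappa=\frac1p\sum_{\ap\in\Phi}k_\ap$, and $\kappa$ is even unless $\Phi=A_{2l}$; see the formulae and the table for $g$ in \cite[Section 5]{P1}. Define a coweight $\rho$ by $(\ap_i,\rho)=k_{\ap_i}$, and put $y'=y-\rho$, $q'=q-\kappa$. Translation by $-\rho$ takes $\HW y$ to $\HW y'$. It takes $S_q$ to the closed fundamental alcove of $\HW_{q'}$, with the $i$th wall removed whenever $J_{\phi_i}$ is closed.

Let $\epsilon$ be the character of $\HW$ whose value on the reflection in $\phi$ is $-1$ if $J_\phi$ is closed, and $1$ otherwise. Transfer it to $\HW_{q'}$ by $t_\lambda w\mapsto t_{q'\lambda}w$, where $t_\lambda$ is the translation by $\lambda$. The stabiliser of a point of a closed alcove is generated by the reflections in the walls through it. So $\#(\HW y\cap S_q)$ is the number of $\HW_{q'}$-orbits in $\HW y'$ whose stabilisers lie in $\ker\epsilon$. Counting orbits and cosets as in Proposition~\ref{count}, we obtain
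\[
\chi(\ca,q)=\sum_{x\in Q^\vee/q'Q^\vee}\ \ \sum_{u\in\HW_{q'},\ u(y'-x)=y'-x}\epsilon(u).
\]

2. {\it Fixed points.} Put $\lambda_w=y'-wy'$. The element $t_{q'\lambda}w$ fixes $y'-x$ if and only if
\begin{equation}\label{fix}
\lambda_w-(1-w)x=q'\lambda .
\end{equation}
This forces $w\in W_0$. For such $w$, the class of $\lambda_w$ lies in the torsion subgroup $T_w$ of $Q^\vee/(1-w)Q^\vee$.

By Dirichlet's theorem, there are infinitely many primes $q$ such that $q'$ is prime to the odd part of every $\#T_w$. For these, $q'$ is prime to $\#T_w$. This is clear if $\kappa$ is even. If $\Phi=A_{2l}$, a torsion class is represented by $(1-w)v$ with $v\in\Z^{2l+1}$, so it is killed by $2l+1$. It follows that \eqref{fix} is solvable for exactly $q'^{\,\dim V^w}$ classes $x$.

Since $t_{(1-w)x}$ is a commutator, \eqref{fix} gives $\epsilon(t_\lambda)=\epsilon(t_{\lambda_w})$ when $q'$ is odd. For $A_{2l}$ the same holds because $\epsilon$ is trivial on translations. The formula $\eta(w)=\epsilon(t_{\lambda_w}w)$ defines a character of $W_0$, as the elements $t_{\lambda_w}w$ form the stabiliser of $y'$. We conclude that
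\begin{equation}\label{trace}
\chi(\ca,t)=\sum_{w\in W_0}\eta(w)\,(t-\kappa)^{\dim V^w}.
\end{equation}

3. {\it Factorisation.} Let $\ap\in\Phi_0$. The reflection with linear part $s_\ap$ that fixes $y'$ belongs to the function $\phi=\ap+j$ with $\phi(y)=(\ap,\rho)$. If $w^{-1}\ap$ is simple, then $k_\ap-(\ap,\rho)=(\ap,w\rho-\rho)\in(\ap,Q^\vee)$. So $\phi$ is conjugate to the functions with gradient $\ap$ and value $\pm k_\ap$ at $y$. Therefore $\ap^\perp$ occurs $2k_\ap-\eta(s_\ap)$ times in $\ca^\infty$. For $\ap\notin\Phi_0$ it occurs $2k_\ap$ times.

Put $\Psi=\{\ap\in\Phi_0\mid\eta(s_\ap)=1\}$. Then $\mathsf G=\sum_{\Phi}k_\ap\pr_\ap-\sum_\Psi\pr_\ap$. By Schur's lemma, $\mathsf G=\kappa$ on $V^{W_0}$, and $\mathsf G=\kappa-\kappa'$ on the span $V'$ of a component $\Phi'$ of $\Phi_0$, where $\kappa'=\#(\Psi\cap\Phi')/\dim V'$.

Now apply \eqref{trace} to $\Phi'$, with $y=0$, $J=(-1,1)$ on $\Psi$, and $J=\{0\}$ elsewhere. The hypothesis on $G_2$ is inherited. The resulting arrangement is the Coxeter arrangement of $\Phi'$, and its character is the restriction of $\eta$. Thus
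\[
\sum_{w\in W(\Phi')}\eta(w)(t-\kappa')^{\dim V'^w}=\prod(t-e_i),
\]
the product being over the exponents of $\Phi'$. Substituting into \eqref{trace} gives $\chi(\ca,t)=\prod(t-g_i-e_i)$.

4. {\it Freeness.} Put $\mathbf n(\ap)=-\eta(s_\ap)$ on $\Phi_0$ and $\mathbf n=0$ elsewhere. By (A5), $D(\Phi',\mathbf n)\simeq D(\Phi',1)$ has a basis of degrees $e_i-\kappa'$. These bases and the constant fields along $V^{W_0}$ form a basis of $D(\Phi,\mathbf n)$. By (A5) again, $D(\ca^\infty)=D(\Phi,\mathbf n+2k)$ has a basis of degrees $g_i+e_i$. Now (A4) applies.
\end{proof}

\begin{cor}\label{selfdual}
If $\Delta_1=-\Delta_1$ and $r\ne3$, then $\Cat$ is free with exponents $g_i+e_i$, and
\[
\#\AD=\prod_{i=1}^p\frac{g_i+e_i+1}{e_i+1}.
\]
\end{cor}

\begin{proof}
We change the intervals $[-1/n_\phi,1/n_\phi]$ without changing the arrangement, using $n_\phi\phi(y)\in\Z$. If $n_\phi=1$, keep $[-1,1]$. If $n_\phi=2$, take $(-1,1)$.

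By self-duality, $-1-\mu$ is an affine root whenever $1-\mu$ is. If $n_\phi\ge3$, or if the type is $A_{2p}^{(2)}$ and $m\ge6$, no affine root differs from $n_\phi\phi$ by $2$. So these roots never have degree $\pm1$, and we take $\{0\}$.

There remains type $A_{2p}^{(2)}$ with $m=2$. For long $\ap$, the value $\phi(y)$ is even when $n_\phi=1/2$, and hence odd when $n_\phi=1$. So we may take $[-2,2]$ for all long $\ap$. Theorem~\ref{shift} now applies in every case.
\end{proof}

\section{Gradings of the classical Lie algebras}

Let $\g$ be classical and $r\le2$. In view of Remark~\ref{finite}, assume that all Kac labels are $0$ or $1$. Up to the trace condition in $\mathfrak{sl}_n$, the pair $(\g_0,\g_1)$ then has one of two shapes. This can be read from the labelled diagram; see also \cite[\S7]{V}. Below, $E_i$ is a vector space of dimension $d_i\ge1$.

\smallskip
{\it Cycles\/} (inner automorphisms of $\mathfrak{sl}_n$). Here $\g_0=\bigoplus\mathfrak{gl}(E_i)$ and $\g_1=\bigoplus\mathrm{Hom}(E_{i-1},E_i)$, with $i\in\Z/m$.

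{\it Strings\/} (all other cases). Start from $\g_0=\bigoplus_{i=0}^n\mathfrak{gl}(E_i)$ and $\g_1=\bigoplus_{i=1}^n\mathrm{Hom}(E_{i-1},E_i)$, and modify the left end in one of three ways:
\begin{itemize}
\item[($\circ$)] replace $\mathfrak{gl}(E_0)$ with $\mathfrak{so}(E_0)$ or $\mathfrak{sp}(E_0)$;
\item[($\Lambda$)] add $\Lambda^2E_0$ to $\g_1$;
\item[($S$)] add $S^2E_0$ to $\g_1$.
\end{itemize}
The right end is modified in the same way, using $E_n^*$. If $n=0$, at most one end is of kind $\circ$.

\begin{thm}\label{cycle}
For a cycle,
\[
\chi(\Cat,t)=\frac{\#W_0}{t}\left[\prod_{i}\binom{t-d_i}{d_{i-1}}-(-1)^m\prod_{i}\binom{t-d_i-1}{d_{i-1}-1}\right].
\]
\end{thm}

Putting $t=-1$ gives the formula of the introduction. For strings, write $s=(t-1)/2$, $j=\lfloor k/2\rfloor$, $l=\lceil k/2\rceil$, and
\[
\gamma_k=(-1)^l\binom{1/2}{l}\binom{s-l}{j}\Big/\binom{s-j+1/2}{l}.
\]
Let $\ell_k(d)$ be the coefficient of $z^{d-k}$ in the series that corresponds to the left end:
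\[
\begin{array}{ll}
(\circ)&\bigl(1+(-1)^kz\bigr)(1+z^2)^{s-k},\\[.5ex]
(\Lambda)&(-1)^j\bigl(\tfrac{1+(-1)^k}{2}+z\bigr)(1+2z)^{s-k},\\[.5ex]
(S)&(-1)^l(1+2z)^{s-k}.
\end{array}
\]
Define $\ell'_k(d)$ likewise for the right end.

\begin{thm}\label{string}
For a string, $\chi(\Cat,t)=\#W_0\cdot Z(d_0,\dots,d_n)$, where
\[
Z(d_0,\dots,d_n)=\sum_{k=0}^{\min d_i}(-1)^{kn}\,\gamma_k\,\frac{\ell_k(d_0)\,\ell'_k(d_n)}{\binom{t-2k}{d_0-k}}\ \prod_{i=1}^n\binom{t-d_i-k}{d_{i-1}-k}.
\]
Here, for each end $\mathfrak{so}_d$ with $d$ even, $Z$ is to be replaced with $2Z|_{d}+Z|_{d-1}$ in the corresponding argument.
\end{thm}

Both proofs use harmonic analysis on the subsets of $\F_q$, for a large prime $q=2s+1$. Let $M_d$ be the space of real functions on $d$-element subsets, with its standard inner product $\langle\ ,\ \rangle_d$. For $a\in\F_q$, put $x_a(X)=1$ if $a\in X$ and $x_a(X)=0$ otherwise. Let $H_k$ be the span of the products $\prod_{i=1}^k(x_{a_i}-x_{b_i})$ with $2k$ distinct indices.

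The following is classical \cite{J}. For $2d\le q$, restriction identifies $M_d$ with the orthogonal sum $H_0\oplus\dots\oplus H_d$ of pairwise non-isomorphic, absolutely irreducible modules over the symmetric group. Inside $M_k$, the space $H_k$ consists of the functions whose sum over the supersets of each $(k-1)$-set is zero. For $P,P'\in H_k$ and $\#Y=e$ we have
\begin{equation}\label{kneser}
\langle P,P'\rangle_d=\binom{q-2k}{d-k}\langle P,P'\rangle_k,\qquad
\sum_{\substack{\#X=d\\X\cap Y=\varnothing}}P(X)=(-1)^k\binom{q-e-k}{d-k}P(Y).
\end{equation}
By Schur's lemma, the first identity need only be checked when $P=P'$ is one of the products, where it is clear. The second holds because $P$ is a combination of square-free monomials of degree $k$, and $P(\F_q\setminus Y)=(-1)^kP(Y)$.

Given an $\F_q$-point $x$ of $\te$, let $X_i\subset\F_q$ be the set of eigenvalues of $x-i$ on $E_i$. The point $x$ avoids the hyperplanes coming from $\mathrm{Hom}(E_{i-1},E_i)$ if and only if $X_{i-1}\cap X_i=\varnothing$.

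\begin{proof}[Proof of Theorem~\ref{cycle}]
Dropping the trace condition multiplies $\chi$ by $t$. So, by (A1), $q\chi(\Cat,q)/\#W_0$ counts the sequences $X_0,\dots,X_m$ with $\#X_i=d_i$, consecutive terms disjoint, and $X_m=X_0-m$. This is the trace on $M_{d_0}$ of a product of $m$ disjointness operators and a $q$-cycle. A $q$-cycle fixes no non-empty proper subset, so its traces on $H_0,H_1,H_2,H_3,\dots$ are $1,-1,0,0,\dots$. Now use \eqref{kneser}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{string}]
1. {\it Reduction to subsets.} Define an involution of $\F_q$ by $\iota(a)=-a$ if the left end is of kind $\circ$, and $\iota(a)=1-a$ otherwise. It has one fixed point $\omega$ and $s$ two-element orbits, which we call {\it pairs}. The left end imposes the following condition on $X_0$:
\begin{itemize}
\item[($\circ$)] $X_0$ is $\iota$-stable;
\item[($\Lambda$)] $X_0$ contains no pair;
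\item[($S$)] $X_0$ contains no pair, and $\omega\notin X_0$.
\end{itemize}
The right end imposes the analogous condition on $X_n$, with $\iota'(a)=-2n-a$ for kind $\circ$ and $\iota'(a)=-2n-1-a$ otherwise. Since $\iota\iota'$ is a non-trivial translation, the pairs of $\iota'$ and $\iota$ are the alternating edges of a path that starts at $\omega$ and covers $\F_q$.

Each admissible sequence $(X_i)$ with $\#X_i=d_i$ comes from $\#W_0$ points $x$. The one exception is an end $\mathfrak{so}_{2a}$, whose Weyl group has order $2^{a-1}a!$. There a stable set of size $2a$ comes from $2^aa!$ points, and a stable set of size $2a-1$ comes from $2^{a-1}a!$ points. This gives the rule for even orthogonal ends. It remains to show that, for $t=q$, the number of admissible sequences with $\#X_i=d_i$ is $Z$.

2. {\it Invariant vectors.} For a set $T$ put $u(T)=\#(T\setminus\iota T)$. The orbits of the centraliser of $\iota$ on $k$-sets are given by $u=0,\dots,k$. Hence the invariants in each $H_k$ form a line.

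Put $b_i=\binom{-1/2}{i}\big/\binom{s-j}{i}$. Define $F\in M_k$ by $F(T)=b_{\lceil u(T)/2\rceil}$, except that $F(T)=0$ if $k$ is even and $\omega\in T$. Consider the sum of $F$ over the supersets of a $(k-1)$-set $T'$. If $k$ is even and $\omega\in T'$, all terms vanish. Otherwise put $i=\lfloor u(T')/2\rfloor$. Then $T'$ is disjoint from exactly $s-j-i$ pairs, and the sum is
\[
(2i+1)b_i+2(s-j-i)b_{i+1}=0 .
\]
So $F$ is an invariant vector of $H_k$.

Choose $a_1,a'_1,\dots,a_j,a'_j,c$ in distinct pairs, and put
\[
P_k=2^{-j}\,(x_\omega-x_c)^{l-j}\prod_{i=1}^j(x_{a_i}-x_{a'_i})(x_{\iota a_i}-x_{\iota a'_i})\in H_k .
\]
Expanding $P_k$ and using the Chu--Vandermonde identity, we get
\begin{equation}\label{norm}
\langle F,P_k\rangle_k=\sum_i(-1)^i\binom li b_i=\binom{s-j+1/2}{l}\Big/\binom{s-j}{l}.
\end{equation}
Let $F_k\in H_k$ be the multiple of $F$ with $\langle F_k,P_k\rangle_k=1$. By \eqref{kneser}, every invariant $f\in M_d$ has the expansion
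\begin{equation}\label{expand}
f=\sum_{k\le d}\binom{q-2k}{d-k}^{-1}\langle f,P_k\rangle_d\,F_k .
\end{equation}

3. {\it The ends.} Let $f$ be the indicator function of the left end condition. The sum $\sum_Xf(X)\,2^jP_k(X)z^{\#X}$ over all subsets is a product over blocks of $\F_q$. The blocks contribute as follows.
\[
\begin{array}{l|ccc}
&\circ&\Lambda&S\\\hline
\text{each }\{a_i,a'_i,\iota a_i,\iota a'_i\}&2z^2&-2z^2&-2z^2\\
\{\omega\},\ k\text{ even}&1+z&1+z&1\\
\{\omega,c,\iota c\},\ k\text{ odd}&z-z^2&z^2&-z\\
\text{each of the other }s-k\text{ pairs}&1+z^2&1+2z&1+2z
\end{array}
\]
Thus $\langle f,P_k\rangle_d=\ell_k(d)$. Define $f'$ and $F'_k$ in the same way for the right end.

To count the admissible sequences, apply $n$ disjointness operators to $f\in M_{d_0}$ and take the inner product with $f'\in M_{d_n}$. By \eqref{kneser} and \eqref{expand}, the result is the stated sum with $\langle F_k,F'_k\rangle_k$ in place of $\gamma_k$.

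4. {\it The numbers $\gamma_k$.} For kind $\circ$ we have $\ell_k(k)=1$. So $F'_k$ is the projection to $H_k$ of the indicator function of the $\iota'$-stable $k$-sets, and $\langle F,F'_k\rangle_k$ is the sum of $F$ over these sets. The case $k=0$ is trivial. Order the $s$ pairs of $\iota'$ along the path. The first contains $\omega$, and the last is followed by the fixed point of $\iota'$.

If $k=2j$, only unions of $j$ pairs other than the first contribute. If these pairs form $i$ runs of consecutive pairs, then $u=2i$. There are $\binom{l-1}{i-1}\binom{s-j}{i}$ such sets.

If $k=2j+1$, a stable set consists of the fixed point and $j$ pairs. If the omitted pairs form $i$ runs, then $u$ is $2i$ or $2i-1$. There are $\binom{s-j-1}{i-1}\binom{l}{i}=\frac{l}{s-j}\binom{l-1}{i-1}\binom{s-j}{i}$ such sets.

By Vandermonde's identity, $\sum_i\binom{l-1}{i-1}\binom{-1/2}{i}=(-1)^l\binom{1/2}{l}$. Hence $\langle F,F'_k\rangle_k$ equals $(-1)^l\binom{1/2}{l}$, multiplied by $l/(s-j)$ if $k$ is odd. Dividing by \eqref{norm} gives $\gamma_k$.

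The formula now holds for all large primes $t=q$, and both sides are rational functions of $t$.
\end{proof}

\section{The gradings with a free Catalan arrangement}

Two families of strings play a special role:
\begin{itemize}
\item[(D)] type $D_{p+1}^{(2)}$, $m=4$: dimensions $(2a+1,d,2b+1)$, with two orthogonal ends;
\item[(A)] type $A_{2p}^{(2)}$, $m=6$: dimensions $(2a+1,d)$, with an orthogonal end and an end $S$.
\end{itemize}
Here $a,b\ge0$ and $d\ge1$. These are all the gradings of these types and orders with labels $0,1$.

\begin{thm}\label{free}
The arrangement $\Cat$ is free if and only if one of the following holds:
\begin{itemize}
\item[\rm(i)] some Kac label is at least $2$;
\item[\rm(ii)] $m\le2r$, and $\sigma$ is not in the family {\rm(D)} with $a,b\ge1$ and $d\ge2$;
\item[\rm(iii)] $\sigma$ is in the family {\rm(A)} with $a=0$ or $d=1$.
\end{itemize}
The exponents are given by Remark~\ref{finite}, Corollary~\ref{selfdual}, or the table below.
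\end{thm}

\[
\begin{array}{c|c|l|l}
\text{type}&m&\g_0&\text{exponents}\\\hline
D_{p+1}^{(2)}&4&\mathfrak{so}_{2a+1}\oplus\mathfrak{gl}_1\oplus\mathfrak{so}_{2b+1}&2;\ 3,5,\dots,2a+1;\ 3,5,\dots,2b+1\\
&4&\mathfrak{so}_{2a+1}\oplus\mathfrak{gl}_d&d+1;\ 3,5,\dots,2a+1;\ 2a+2,\dots,2a+d\\
A_{2p}^{(2)}&6&\mathfrak{so}_{2p-1}\oplus\mathfrak{gl}_1&2;\ 3,5,\dots,2p-1\\
&6&\mathfrak{gl}_p&p+1;\ 3,5,\dots,2p-1\\
A_{2p-1}^{(2)}&4&\mathfrak{gl}_p&p,p+1,\dots,2p-1\\
E_6^{(2)}&4&\mathfrak{sl}_4\oplus\mathfrak{sl}_2&5,7,7,8\\
&4&\mathfrak{sp}_6\oplus\mathfrak{gl}_1&5,7,7,10\\
D_4^{(3)}&3&G_2\ \text{ or }\ \mathfrak{sl}_3&5,7\\
&6&\mathfrak{sl}_2\oplus\mathfrak{sl}_2&3,3\\
&6&\mathfrak{gl}_2&3,4
\end{array}
\]

\begin{lem}\label{hollow}
Let $\ca$ be free, and let $\ca'$ consist of its hyperplanes whose normals lie in a given subspace. If no two hyperplanes of $\ca'$ are parallel, then they have a common point.
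\end{lem}

\begin{proof}
The cone of $\ca'$ is a localisation of the cone of $\ca$, so $\ca'$ is free. The Euler field lies in $D(\ca'^\infty)$. By (A3), some field $\sum(x_i-c_i)\partial_i$ is tangent to all hyperplanes of $\ca'$. They therefore contain the point $(c_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
By Remark~\ref{finite}, we may assume that all labels are $0$ or $1$. In the families (D) and (A), let $u_i$, $v_j$, $w_i$ be the standard coordinates for the successive summands of $\g_0$. The hyperplanes coming from $\g_1$ are $v_j=1$ and $v_j\pm u_i=1$, together with
\[
\text{(D)}\quad v_j=-1,\ \ v_j\pm w_i=-1;\qquad\qquad\text{(A)}\quad v_i+v_j=-1\ \ (i\le j).
\]

\underline{Necessity}. Let $m>2r$. Affine roots with equal gradients differ by a multiple of $m/r\ge3$. If the gradient of $\beta'$ is twice that of $\beta$, then the type is $A_{2p}^{(2)}$ and $\beta'-2\beta$ is an odd multiple of $m/2$. So, outside the family (A), no two hyperplanes of $\Cat$ are parallel. Among them are all the walls of $A$, which have no common point. By Lemma~\ref{hollow}, $\Cat$ is not free.

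In (A) with $a\ge1$ and $d\ge2$, apply the lemma to the span of $v_1-u_1$ and $v_2+u_1$. It selects exactly the hyperplanes $v_1-u_1=1$, $v_2+u_1=1$, $v_1+v_2=-1$. In (D) with $a,b\ge1$ and $d\ge2$, add $v_1-w_1$ to this span. This selects exactly $v_1-u_1=1$, $v_2+u_1=1$, $v_1-w_1=-1$, $v_2+w_1=-1$. Neither system has a solution.

\underline{Sufficiency}. If $m\le2$, Corollary~\ref{selfdual} applies. Let $r=2$ and $m=4$. If all the longest simple roots have label $0$, then all the longest affine roots have even degree. Every other root $\beta$ has $2-\beta$ as a root, so $\Delta_1=-\Delta_1$ and the corollary applies again. By the equation $\sum a_i\deg\beta_i=m/r$, the remaining cases of (ii) and (iii) are all in the table, up to exchanging $a$ and $b$.

We use the following consequence of the addition theorem. Adjoin to a free central arrangement a new variable $v$ and $n$ hyperplanes $v=f_i$, where all differences $f_i-f_j$ define old hyperplanes. The result is free, with one new exponent $n$. We call this an {\it extension}.

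1. {\it {\rm(D)} and {\rm(A)} with $d=1$.} Start from the cone of the two points on the $v_1$-axis. Adjoining $u_1,u_2,\dots$, and then $w_1,w_2,\dots$, is a sequence of extensions. The variables $u_i$ and $w_i$ each give the exponent $2i+1$.

2. {\it {\rm(D)} with $b=0$.} After a shift of the $v_j$ and a dilation, the hyperplanes from $\g_1$ are $v_j=0$, $v_j=1$ and $v_j=\pm u_i$. For a polynomial $f$ put $\vartheta_f=\sum_xxf(x)\partial_x$, the sum being over all coordinates. Let $R(x)=\prod_i(x^2-u_i^2)$. Take the field $\prod_j(v_j-1)\cdot\vartheta_1$ and the fields $\vartheta_f$ with
\[
f=x^{2k}(x^2-1)\quad(0\le k<a),\qquad f=x^k(x-1)R(x)\quad(0\le k<d-1).
\]
They are tangent to all hyperplanes. Their degrees are those in the table, and add up to $a^2+\binom d2+2ad+2d=\#\Cat$.

The polynomials $f$, including $f=1$, have distinct degrees. A combination of them that vanishes at generic $u_1,\dots,u_a$ is $R$ times a polynomial of degree less than $d$. If it also vanishes at $v_1,\dots,v_d$, it is zero. So the fields are independent, and (A2) applies.

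3. {\it {\rm(A)} with $a=0$.} In the coordinates $x_j=(2v_j+1)/3$, the hyperplanes are $x_i=\pm x_j$, $x_i=0$ and $x_i=1$. This is the semi-Shi arrangement of $B_p$ from \cite{P1}. It is free with the stated exponents by \cite[Corollary 1.3]{AT1}.

4. {\it Type $A_{2p-1}^{(2)}$.} This is the string with $n=0$, $d_0=p$, and ends $\Lambda$ and $S$. In the proof of Theorem~\ref{string}, $X_0$ is a set of non-adjacent vertices of the path that avoids one endpoint. Hence $\chi(\Cat,t)=p!\binom{t-p}{p}$.

In $\Cat^\infty$, the forms $x_i$ and $x_i-x_j$ occur once, and $x_i+x_j$ occurs twice. Let $R(x)=\prod(x-x_i)$. For $0\le k<p$, let $f_k$ be the odd primitive of the even part of $x^{k-1}R(x)$, and put $\vartheta_k=\sum_if_k(x_i)\partial_i$. (Integral expressions of this kind appear in \cite{SY}.) This is a polynomial field of degree $p+k$. If $x_i=-x_j$, then $f_k'(x_i)=0$. So $(x_i+x_j)^2$ divides $f_k(x_i)-f_k(-x_j)$, and $\vartheta_k\in D(\Cat^\infty)$.

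Suppose $\sum c_k\vartheta_k$ vanishes at a generic point. The odd polynomial $\sum c_kf_k$ has degree less than $2p$ and vanishes at all $\pm x_i$, so it is zero. Then $R(x)\sum c_kx^k$ is even, so $\sum c_kx^k$ vanishes at the $p$ points $-x_i$. Thus all $c_k$ are zero. The degrees add up to $p+3\binom p2$, so (A2) and (A4) finish this case.

5. {\it Type $E_6^{(2)}$.} The Coxeter arrangement of $F_4$ is given by the forms $y_i$, $y_i\pm y_j$ and $y_1\pm y_2\pm y_3\pm y_4$. Its exponents are $1,5,7,11$. Its restriction to $y_i=0$ is free with exponents $1,5,7$ \cite{OT}, and does not change when other coordinate hyperplanes are deleted. So deleting $k$ coordinate hyperplanes gives a free arrangement $\mathcal F_k$ with exponents $1,5,7,11-k$.

For $\mathfrak{sl}_4\oplus\mathfrak{sl}_2$ we have $\g_1=S^2\mathbb C^4\otimes\mathbb C^2$. The cone is given by $x_i-x_j$, $u$, $x_i+x_j\pm u$ ($1\le i\le j\le4$), and the form $\sum x_i$ at infinity. Without the last form, it is the cone for the involution of $\mathfrak{sp}_8$ with $\g_0=\mathfrak{gl}_4$. By Corollary~\ref{selfdual}, this has exponents $1,5,6,7,8$; see \eqref{inv}. The restriction to $\sum x_i=0$ is $\mathcal F_3$, with $y_1=u$ and $y_j=x_1+x_j$. The addition theorem gives $1,5,7,7,8$.

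For $\mathfrak{sp}_6\oplus\mathfrak{gl}_1$ we have $\g_1=\mathbb C^6\oplus\Lambda^3_0\mathbb C^6$. The roots of $\mathfrak{sp}_6$ and the forms $w\pm u_i$, $w\pm u_1\pm u_2\pm u_3$ define $\mathcal F_1$. The cone is its extension by the six forms $v\pm u_i$ and the form $v+w$ at infinity.

6. {\it Type $D_4^{(3)}$.} For $\g_0=G_2$ we have the semi-Catalan arrangement; see \cite[Corollary 1.3]{AT1}. For $\mathfrak{sl}_3$ we have $\g_1=S^3\mathbb C^3$. Here three lines are added to the Catalan arrangement of $A_2$, whose exponents are $4,5$. On the line $3x_1=1$, the other lines cut out the five points $x_1-x_2\in\{-1,0,\frac12,1,2\}$, all of which come from the Catalan arrangement. By symmetry the addition theorem applies three times.

For $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ we have $\g_1=\mathbb C^2\otimes\mathbb C^2$. This module also arises from an involution of $\mathfrak{so}_5$, so Corollary~\ref{selfdual} applies. For $\mathfrak{gl}_2$ we have $\g_1=\mathbb C^2\oplus\mathbb C^4$. The cone is the extension of the five lines $u$, $w\pm u$, $w\pm3u$ by the forms $v\pm u$ and $v+w$.
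\end{proof}

\section{Numerical examples}

\subs{Involutions}
Let $m=2$ and $\mathbf h=(\dim\g-\mathrm{rk}\,\g)/p$. The operator $\mathsf G+\sum_{\ap\in\Delta_0}\pr_\ap$ commutes with the linear parts of $\HW$, and its trace is $p\mathbf h$. So it equals $\mathbf h$. On each simple ideal of $\g_0$, the second summand is the Coxeter number of that ideal. By the duality of exponents, Corollary~\ref{selfdual} becomes
\begin{equation}\label{inv}
\chi(\Cat,t)=\prod_{i=1}^p(t-\mathbf h+e_i).
\end{equation}
For $F_4\subset E_6$ we have $\mathbf h=18$, and we recover the $21$ short antichains of $F_4$. The two gradings of $E_6$ of order $4$ in the table give $72$ and $88$ subspaces.

\subs{Symplectic gradings}
A string with two ends $S$ is a grading of $\mathfrak{sp}_{2p}$ of order $2n+2$. Putting $t=-1$ in Theorem~\ref{string} gives
\[
\#\AD=2^{d_0+d_n}\prod_{i=1}^n\binom{d_{i-1}+d_i}{d_i}\cdot\sum_{k\ge0}(-1)^k\binom{1/2}{\lceil k/2\rceil}\binom{-1/2}{\lfloor k/2\rfloor}\prod_{i=0}^n\frac{\binom{2d_i}{d_i+k}}{\binom{2d_i}{d_i}} .
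\]
For $(d_0,d_1)=(2,2)$ this is $74$. If all $d_i=1$, it is $2^{p+1}-1$. The latter value occurs in every type when all Kac labels equal $1$, since $\Cat$ then consists of the walls of a simplex.

\subs{Integral roots without freeness}
For the cycle with dimensions $(1,1,4)$, Theorem~\ref{cycle} gives $\chi(\Cat,t)=(t-2)(t-3)^3(t-4)$. By Theorem~\ref{free}, this arrangement is not free. So the characteristic polynomial can split in cases outside that theorem, and we have not classified these.

\end{document}
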